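\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\sib}{\mathrm{sib}}
\newcommand{\htr}{\mathrm{htr}}
\newcommand{\PD}{\mathrm{PD}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\title{Constraints and Algebraic Equivalence for Linear Structural\\ Equation Models on Arbitrary Mixed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Ommen and Mooij described the equality constraints of linear structural equation models that are identifiable by the half-trek criterion (HTC). We extend this description to all mixed graphs, with no identifiability assumption, and obtain a necessary and sufficient test for algebraic equivalence. Both take randomized polynomial time when a graphical parameter, the defect, is bounded. This covers all HTC-identifiable graphs and large classes of nonidentifiable ones; the best earlier test is for bow-free acyclic graphs. We also prove limits on further extensions. Algebraic equivalence of acyclic graphs is at least as hard as graph isomorphism, model inclusion is NP-hard already for HTC-identifiable graphs, and it is NP-hard to decide whether a model is free of inequality constraints.
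\end{abstract}

\section{INTRODUCTION}

A linear structural equation model (SEM) is specified by a mixed graph, in which directed edges stand for linear effects and bidirected edges for correlated noise. The graph restricts the covariance matrix $\Sigma$ of the observed variables through polynomial equalities and inequalities. Learning the graph from data therefore raises two questions: which equalities does a graph impose, and when do two graphs impose the same ones? Graphs that do are called \emph{algebraically equivalent} \citep{OM17}. The equivalence class is what a sparsest-representation estimator recovers \citep{Asiaee26}, so such an estimator cannot be evaluated without an answer to the second question.

\citet[Theorem~1]{OM17} answered the first question for graphs that are identifiable by the half-trek criterion (HTC). They express the edge coefficients as rational functions of $\Sigma$ and substitute these into the model equations. For the second question they gave a sufficient condition.

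Constraints also occur where no such expressions exist. Take nodes $a,1,\dots,5$, with edges $a\to i$ and $a\leftrightarrow i$ for every $i$, and with the four bidirected edges between $\{2,3\}$ and $\{4,5\}$. None of the five edge coefficients is identifiable. Yet the partial covariances $s_{ij}=\sigma_{ij}-\sigma_{ai}\sigma_{aj}/\sigma_{aa}$ always satisfy
\begin{equation}\label{eq:example}
 s_{12}s_{13}s_{45}-s_{14}s_{15}s_{23}=0 .
\end{equation}

In this paper we construct a generically complete list of constraints for every mixed graph (Theorem~\ref{thm:constraints}), and turn it into an exact criterion for algebraic equivalence (Theorem~\ref{thm:equiv}). On $n$ nodes, both take randomized time $(k+2)^{O(k^2)}n^{O(1)}$. The \emph{defect} $k$ measures how much the half-trek criterion leaves unsolved. It is $0$ for HTC-identifiable graphs and $1$ in the example above.

We then show that some dependence on the graph beyond its size is to be expected. Equivalence of acyclic graphs is at least as hard as graph isomorphism. For HTC-identifiable graphs, where equivalence is now tractable, inclusion is NP-hard. As a consequence, the genericity condition in the theorem of van Ommen and Mooij cannot be removed at polynomial cost unless $\mathrm{NP}\subseteq\mathrm{P/poly}$.

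\subsection{RELATIONS TO EARLIER WORK}

\citet{OD22} write the constraints of HTC-identifiable graphs as determinants and study the spurious components of their zero sets. \citet{BS24} derive constraints for models with a rational inverse parameterization. Both approaches need identifiability. Gr\"obner bases apply to any graph \citep{GSS10}, but come with no polynomial time bound. The degree-bounded method of \citet{HMS26} searches for identification formulas.

The closest result on equivalence is that of \citet{O24}. He decides in randomized polynomial time whether two bow-free acyclic graphs are equivalent, and whether the algebraic model of an acyclic graph is contained in that of a bow-free acyclic one. (A \emph{bow} is a pair of nodes joined by both a directed and a bidirected edge.) He also shows by example that spurious components defeat his inclusion test on HTC-identifiable graphs. We adopt his use of randomized identity testing. Our results show that the obstacle he found can be bypassed for equivalence, while for inclusion it reflects NP-hardness. \citet{DZBL24} prove hardness of identification when a numerical covariance matrix is part of the input. In our problems the input consists of graphs alone, and we know of no earlier hardness result for them.

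Our construction combines several existing tools. Its linear step comes from \citet{FDD12}, applied to part of a parent set as in \citet{W18}. It uses the decomposition of \citet{T05}, in the form for cyclic graphs described by \citet{D18}. Nodes with one unsolved coefficient are treated by the $2\times2$ matrix technique that \citet{ZWBL22} and \citet{GB24} developed for identification in trees. The final elimination uses classical Macaulay matrices.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:results} states the results on equality constraints, on equivalence and inclusion, and on inequality constraints, in that order. Section~\ref{sec:conclusion} concludes. The proofs are collected in Appendix~\ref{app:proofs}.

\section{PRELIMINARIES}\label{sec:prelim}

Let $H=(V,D,B)$ be a mixed graph with $n$ nodes, directed edges $D$ and bidirected edges $B$. Bows and directed cycles are allowed; self-loops are not. We write $\pa(v)$ for the parents of $v$ and $\sib(v)$ for its neighbours in $B$. The \emph{mixed components} of $H$ are the classes of the finest partition of $V$ that separates neither two siblings nor two nodes on a common directed cycle. For a mixed component $C$, the graph $H_C$ has node set $V$, the directed edges of $H$ that point to nodes of $C$, and the bidirected edges inside $C$.

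Let $\Theta_H$ be the set of pairs $\theta=(\Lambda,\Omega)$ of complex $n\times n$ matrices such that $\Lambda$ is supported on $D$, $A=I-\Lambda$ is invertible, and $\Omega$ is symmetric and supported on $B$ and the diagonal. The columns of $A$ are denoted by $a_v$. Put
\[
 \phi_H(\Lambda,\Omega)=A^{-T}\Omega A^{-1}.
\]
Thus a symmetric matrix $\Sigma$ lies in $\phi_H(\Theta_H)$ iff some such $A$ satisfies
\begin{equation}\label{eq:model}
 a_v^T\Sigma a_w=0\qquad\text{for all $v\ne w$ with $\{v,w\}\notin B$.}
\end{equation}
The \emph{model} $\cM(H)$ is the image of the real parameters with $\Omega$ positive definite. It is a subset of the cone $\PD_n$ of positive definite matrices.

\subsection{THE HALF-TREK CRITERION}\label{sec:htc}

A \emph{half-trek} with source $y$ is given by a directed path, possibly without edges, that starts at $y$ or at a sibling of $y$. The endpoints of these paths form the set $\htr(y)$, which contains $y$ and its siblings. A \emph{system} is a set of half-treks with distinct sources and node-disjoint directed paths. For $S\subseteq V$, let
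\[
 Y_v(S)=\{y\notin\{v\}\cup\sib(v) : y\in S\text{ or }y\notin\htr(v)\},
\]
and let $r_v(S)$ be the largest size of a system with sources in $Y_v(S)$ and endpoints in $\pa(v)$. This number is the value of a maximum flow.

Start with $S=\varnothing$, and keep adding nodes $v$ with $r_v(S)=|\pa(v)|$. Since $r_v$ is monotone, the final set $S$ does not depend on the order. The graph is \emph{HTC-identifiable} iff $S=V$ \citep{FDD12}. For any graph, we use the final set to define the \emph{node defects}
\[
 d_v=|\pa(v)|-r_v(S).
\]

\subsection{SOME FACTS FROM ALGEBRAIC GEOMETRY AND COMPLEXITY}\label{sec:facts}

Let $\cV(H)$ be the complex Zariski closure of $\cM(H)$. Graphs $G$ and $H$ on the same nodes are algebraically equivalent iff $\cV(G)=\cV(H)$. A statement holds for \emph{generic} $\theta$ if it holds on a nonempty Zariski open subset of $\Theta_H$.

The set $\Theta_H$ is irreducible, and the parameters defining $\cM(H)$ are Zariski dense in it. By standard results, $\cV(H)$ is therefore irreducible, it is the closure of $\phi_H(\Theta_H)$ in both the Zariski and the Euclidean topology, and its dimension is the generic rank of the Jacobian of $\phi_H$. A proper subvariety of an irreducible variety has smaller dimension. See \citet{CLO15} for background.

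We use the effective Nullstellensatz of \citet{K88}: if polynomials $g_i$ of degree at most $d$ in $\ell\ge2$ unknowns have no common complex zero, then $1=\sum_i h_ig_i$ for some $h_i$ of degree at most $\max(3,d)^\ell$.

A \emph{circuit} computes polynomials from variables and the constants $0,\pm1$ by additions and multiplications. Determinants have circuits of polynomial size \citep{B84}. Whether a circuit computes the zero polynomial can be decided in randomized polynomial time, even when its degree is exponential \citep{S80,IM83}. Our running times count bit operations, and our randomized algorithms have bounded two-sided error.

\section{THEORETICAL RESULTS}\label{sec:results}

\subsection{ALGEBRAIC CONSTRAINTS}\label{sec:constraints}

For a mixed graph $F$ with node defects $d_v$, let
\[
 \kappa(F)=\begin{cases}
 \max_v d_v & \text{if $F$ is acyclic and all $d_v\le1$,}\\
 \sum_v d_v & \text{otherwise.}
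 \end{cases}
\]
The \emph{defect} of $H$ is
\[
 k(H)=\min\Bigl\{\kappa(H),\ \max_C\kappa(H_C)\Bigr\},
\]
where $C$ ranges over the mixed components. It can be computed in polynomial time.

The constraints are found as follows. The half-trek equations determine all but $d_v$ coefficients in column $v$ of $A$. Substituting the result into \eqref{eq:model} leaves polynomial equations $g_i=0$ in the remaining coefficients. Instead of solving them, we form the \emph{Macaulay matrix} $M(\Sigma)$, whose rows list the coefficients of the $g_i$ and of their multiples by monomials up to a fixed degree. Among the submatrices that avoid the column of the constant monomial, we choose a largest one that is generically invertible on the model, and call it $M_{11}$. The constraints are
\begin{equation}\label{eq:schur}
 M_{22}-M_{21}M_{11}^{-1}M_{12}=0,
 \qquad\text{where }
 M=\begin{bmatrix}M_{11}&M_{12}\\ M_{21}&M_{22}\end{bmatrix}.
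\end{equation}

For the graph in the introduction, the elimination can be done by hand. Put $x_i=\sigma_{ai}-\lambda_{ai}\sigma_{aa}$. Then \eqref{eq:model} says that $x_ix_j=-\sigma_{aa}s_{ij}$ for $ij\in\{12,13,23,14,15,45\}$. The symmetry $x\mapsto-x$ explains the failure of identifiability. Expressing $x_2,\dots,x_5$ through $x_1$ leaves
\[
 s_{23}x_1^2+\sigma_{aa}s_{12}s_{13}=0,\qquad
 s_{45}x_1^2+\sigma_{aa}s_{14}s_{15}=0 .
\]
When the six $s_{ij}$ are nonzero, these have a common root iff \eqref{eq:example} holds.

\begin{theorem}\label{thm:constraints}
Let $H$ be any mixed graph, with $n$ nodes and defect $k$. There are integer polynomials $q,f_1,\dots,f_m$ in the entries of $\Sigma$ such that:
\begin{enumerate}
\item[(a)] every $f_i$ vanishes identically on $\cV(H)$, and $q$ does not;
\item[(b)] every complex symmetric $\Sigma$ with $q(\Sigma)\neq0$ and $f_1(\Sigma)=\dots=f_m(\Sigma)=0$ lies in $\phi_H(\Theta_H)$. If moreover $k=0$ and $\Sigma\in\PD_n$, then $\Sigma\in\cM(H)$.
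\end{enumerate}
A circuit for these polynomials can be constructed from $H$ in randomized time $(k+2)^{O(k^2)}n^{O(1)}$.
\end{theorem}

So the $f_i$ cut out exactly $\cV(H)$ wherever $q\ne0$, and the part of $\cV(H)$ where $q=0$ has lower dimension. If $H$ is HTC-identifiable, there is nothing to eliminate, and we recover the description of \citet[Theorem~1]{OM17}.

The time bound is polynomial for each of the following classes:
\begin{enumerate}
\item[(i)] HTC-identifiable graphs, including those with bows or cycles ($k=0$);
\item[(ii)] acyclic graphs in which each node has at most one parent in its own mixed component ($k\le1$), such as directed trees with arbitrary bidirected edges;
\item[(iii)] graphs whose mixed components have at most $c$ nodes, for fixed $c$ ($k\le c(c-1)$).
\end{enumerate}
To verify (ii) and (iii), consider a node $v\in C$ in the graph $H_C$. Its parents outside $C$ are not in $\htr(v)$, and their edgeless half-treks form a system. Hence $d_v\le|\pa(v)\cap C|$. Graphs in these two classes may have arbitrarily many unidentifiable coefficients.

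\subsection{ALGEBRAIC EQUIVALENCE AND MODEL INCLUSION}\label{sec:equiv}

Suppose that the model of another graph $G$ lies inside $\{q=0\}$. Then the vanishing of the $f_i$ on it does not tell us whether it is contained in $\cV(H)$. We do learn that $G$ and $H$ are not equivalent, because $q=0$ is a constraint imposed by only one of them. This is why a generic description gives an exact test for equivalence.

\begin{theorem}\label{thm:equiv}
Let $G$ and $H$ be mixed graphs on the same $n$ nodes, and let $q,f_1,\dots,f_m$ be as in Theorem~\ref{thm:constraints} for $H$. The graphs are algebraically equivalent if and only if
\[
 \dim\cV(G)=\dim\cV(H),\qquad q\circ\phi_G\not\equiv0,\qquad f_i\circ\phi_G\equiv0\ \text{ for all } i .
\]
This can be decided in randomized time $(k+2)^{O(k^2)}n^{O(1)}$, where $k=\min\{k(G),k(H)\}$.
\end{theorem}

In particular, equivalence is decidable in randomized polynomial time as soon as one of the graphs belongs to one of the classes (i)--(iii). The other graph is unrestricted. Bow-free acyclic graphs form a proper subclass of (i).

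\subsubsection{Lower Bounds}

The nodes of an SEM are labelled, so comparing two models does not seem to involve a search over permutations. However, directed edges can be arranged so that the covariance matrix does not reveal the labels of some of the noise terms.

\begin{theorem}\label{thm:embed}
From a simple undirected graph $\Gamma$ on $t$ vertices, one can construct in polynomial time an acyclic mixed graph $G_\Gamma$ on $9t$ nodes such that, for any $\Gamma,\Gamma'$ on $t$ vertices, the following are equivalent:
\begin{enumerate}
\item[(a)] $\Gamma$ is isomorphic to a subgraph of $\Gamma'$;
\item[(b)] $\cM(G_\Gamma)\subseteq\cM(G_{\Gamma'})$;
\item[(c)] $\cV(G_\Gamma)\subseteq\cV(G_{\Gamma'})$.
\end{enumerate}
\end{theorem}

Applying the theorem in both directions gives the first of three corollaries.

\begin{corollary}\label{cor:gi}
Graph isomorphism reduces in polynomial time to algebraic equivalence of acyclic mixed graphs, and also to equality of their models.
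\end{corollary}

A polynomial time bound for all graphs in Theorem~\ref{thm:constraints} or~\ref{thm:equiv} would thus give a randomized polynomial-time isomorphism test. The best known bounds for that problem are quasipolynomial \citep{Babai16,HJ26}.

\begin{corollary}\label{cor:np}
Deciding whether $\cV(G)\subseteq\cV(H)$ is NP-hard, even when both graphs are acyclic and HTC-identifiable. The same holds for $\cM(G)\subseteq\cM(H)$.
\end{corollary}

\begin{corollary}\label{cor:circuits}
There are acyclic HTC-identifiable graphs $H_1,H_2,\dots$, where $H_t$ has $81t$ nodes, with the following property. Unless $\mathrm{NP}\subseteq\mathrm{P/poly}$, no circuits of size polynomial in $t$ compute constraints whose positive definite common zeros are exactly the positive definite points of $\cV(H_t)$.
\end{corollary}

Under this assumption, the polynomial $q$ cannot be dropped from Theorem~\ref{thm:constraints}, even for $k=0$. Spurious solutions like those studied by \citet{OD22} must then occur in every polynomial-size system of constraints for this family.

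\subsubsection{Consequences for Model Selection}

A search procedure that keeps representatives of small defect can test any new candidate against them before scoring it, whether or not the candidate is identifiable. Two graphs in the same class are recognized as such directly, with no need for a chain of edge additions and deletions between them. Procedures that rely on inclusion tests are in a worse position: by Corollary~\ref{cor:np}, the test of \citet{O24} has no randomized polynomial-time extension to HTC-identifiable graphs unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

\subsection{INEQUALITY CONSTRAINTS}

\citet[Theorem~2]{OM17} strengthen algebraic equivalence to equality up to a null set under the hypothesis that a graph imposes no inequality constraints. This hypothesis is hard to check. We show this by relating it to subspace choosability, whose complexity was studied by \citet{CH22}.

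\begin{theorem}\label{thm:ineq}
It is NP-hard to decide whether $\PD_n\setminus\cM(H)$ has Lebesgue measure zero. This holds even for acyclic graphs $H$ that impose no equality constraints and have at most two parents per node.
\end{theorem}

Thus comparison with the saturated model is tractable for algebraic equivalence, but NP-hard for equality up to a null set.

\section{CONCLUSION}\label{sec:conclusion}

We removed the identifiability assumption from the half-trek description of algebraic constraints, and obtained an equivalence test that takes randomized polynomial time at every fixed defect. The lower bounds show that unrestricted equivalence, inclusion, exact systems of constraints, and inequality constraints each face a complexity barrier.

Our test is algebraic and randomized. We have not implemented it or optimized its exponents, and we do not obtain a purely graphical characterization of equivalence, even for bow-free graphs. We also leave open whether equivalence of arbitrary mixed graphs is harder than graph isomorphism.

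\appendix
\section*{SUPPLEMENTARY MATERIAL}

\section{PROOFS}\label{app:proofs}

Theorem~\ref{thm:constraints} rests on three lemmas, which handle the linear step, the decomposition, and the elimination.

\begin{lemma}\label{lem:linear}
For any mixed graph $F$, one can select $d_v$ of the coefficients $\lambda_{pv}$ at each node $v$ as unknowns $z$, and construct a matrix $A(\Sigma,z)$ with the following properties. It has unit diagonal, and its other entries are supported on the directed edges. Its column $v$ is affine in the unknowns of $v$, with coefficients rational in $\Sigma$. Finally, if $z(\theta)$ denotes the true values of the unknowns, then
\[
 A(\phi_F(\theta),z(\theta))=I-\Lambda
\]
on a Zariski open subset of $\Theta_F$ that contains a point with all $\omega_{vv}=1$.
\end{lemma}

\begin{proof}
First treat the nodes of the final set $S$ of Section~\ref{sec:htc} in the order in which they were added, and then the other nodes. For $v\in S$, let $S'$ be the set just before $v$ was added; for $v\notin S$, let $S'=S$. Write $Y=Y_v(S')$ and $r=r_v(S')=|\pa(v)|-d_v$. For $y\in Y$, let $u_y$ be the unit vector $e_y$ if $y\notin\htr(v)$. Otherwise $y\in S'$, and we let $u_y$ be the column already constructed for $y$, which contains no unknowns. Consider the linear equations
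\begin{equation}\label{eq:linear}
 u_y^T\Sigma\Bigl(e_v-\sum_{p\in\pa(v)}\lambda_{pv}e_p\Bigr)=0,\qquad y\in Y .
\end{equation}

Let $\Sigma=\phi_F(\theta)$, with $\theta$ in the open set on which the earlier columns are correct. The set $N=V\setminus\htr(v)$ is contained in $Y$ and is closed under taking parents. So the independent vectors $a_y$, $y\in N$, are supported on $N$ and have the same span as the $e_y$, $y\in N$. It follows that the $u_y$ and the $a_y$, $y\in Y$, have the same span. Since $a_y^T\Sigma a_v=\omega_{yv}=0$ for $y\in Y$, the true coefficients solve \eqref{eq:linear}. Also, the coefficient matrix of \eqref{eq:linear} has the same rank as
\[
 (A^T\Sigma)_{Y,\pa(v)}=(\Omega A^{-1})_{Y,\pa(v)} .
\]

We claim that this rank is at least $r$ for generic parameters with all $\omega_{ww}=1$. Take a system of $r$ half-treks with sources $Y'\subseteq Y$ and endpoints $P\subseteq\pa(v)$. Let $b(y)$ be the first node of the directed path belonging to $y$, and let $J_0=b(Y')$. Give every edge on these paths the coefficient $\xi$, and all other directed edges the coefficient $0$. By the Cauchy--Binet formula,
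\[
 \det(\Omega A^{-1})_{Y',P}=\sum_{|J|=r}\det\Omega_{Y',J}\,\det(A^{-1})_{J,P}.
\]
The last determinant vanishes unless $J$ has one node on each path. In that case it is $\pm\xi^j$, where $j$ is the total distance from these nodes to the ends of their paths. Only $J=J_0$ attains the largest $j$. So it suffices to show that $\det\Omega_{Y',J_0}$ is a nonzero polynomial when the diagonal of $\Omega$ is set to $1$.

The bijection $b$ contributes the monomial $\prod_{b(y)\ne y}\omega_{y,b(y)}$. The arcs $y\mapsto b(y)$ with $b(y)\neq y$ form disjoint paths and cycles. A bijection $Y'\to J_0$ with the same monomial must keep or reverse each of them. A path cannot be reversed, as it has to start in $Y'\setminus J_0$. Reversing a cycle preserves the sign. So the monomial does not cancel, which proves the claim.

Now choose $r$ equations and $r$ parents whose coefficient matrix in \eqref{eq:linear} is generically invertible on the slice where all $\omega_{ww}=1$. Solve these equations for these $r$ coefficients, and keep the other $d_v$ as unknowns. The slice is irreducible, so the finitely many invertibility conditions hold simultaneously at some point of it.
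\end{proof}

For $(\Lambda,\Omega)\in\Theta_H$ and a mixed component $C$, let $\Lambda_C$ agree with $\Lambda$ in the columns in $C$ and be zero elsewhere. Let $\Omega_C$ agree with $\Omega$ on $C\times C$ and with $I$ elsewhere. The next lemma is Tian's decomposition; we prove it because we need it for complex parameters.

\begin{lemma}\label{lem:decomp}
There are rational maps $\tau_C$ on symmetric matrices, one for each mixed component of $H$, such that:
\begin{enumerate}
\item[(a)] $\tau_C(\phi_H(\Lambda,\Omega))=\phi_{H_C}(\Lambda_C,\Omega_C)$ for generic $(\Lambda,\Omega)\in\Theta_H$;
\item[(b)] if $\Sigma$ is in the domain of the $\tau_C$ and $\tau_C(\Sigma)\in\phi_{H_C}(\Theta_{H_C})$ for all $C$, then $\Sigma\in\phi_H(\Theta_H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the strongly connected components of $(V,D)$ as blocks, ordered so that $A$ is block upper triangular. Call a symmetric matrix \emph{regular} if all its leading block principal submatrices are invertible. A matrix $\Sigma$ is regular iff $R^T\Sigma R=\Delta$ for a block upper triangular $R$ with identity diagonal blocks and an invertible block diagonal $\Delta$. These factors are unique, and block Gaussian elimination computes them. Let $R_C$ agree with $R$ in the columns in $C$, let $\Delta_C$ agree with $\Delta$ on $C\times C$, and let both agree with $I$ elsewhere. On the domain of regular matrices, define
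\[
 \tau_C(\Sigma)=R_C^{-T}\Delta_CR_C^{-1}.
\]

If $\Sigma=\phi_H(\Lambda,\Omega)$, then $\Sigma$ is regular iff $\Omega$ is. Let $U^T\Omega U=E$ be the factorization of $\Omega$. As $\Omega$ vanishes between different mixed components, this factorization is obtained by factoring each $\Omega_{CC}$ separately. With $A_0$ the block diagonal part of $A$, uniqueness gives
\begin{equation}\label{eq:factors}
 R=AUA_0^{-1},\qquad \Delta=A_0^{-T}EA_0^{-1}.
\end{equation}
Hence the columns of $R$ in $C$ and the block $\Delta_{CC}$ depend only on the columns of $\Lambda$ in $C$ and on $\Omega_{CC}$. Applying \eqref{eq:factors} to $(\Lambda_C,\Omega_C)$ gives the factors $R_C$ and $\Delta_C$, which proves (a).

For (b), choose a preimage of each $\tau_C(\Sigma)$. Assemble $\Lambda$ from their columns in $C$, and $\Omega$ from their blocks on $C\times C$. Then $I-\Lambda$ has invertible diagonal blocks, and $\Omega$ is regular. By the dependence just noted, $\phi_H(\Lambda,\Omega)$ has the same factors $R$ and $\Delta$ as $\Sigma$, so it equals $\Sigma$.
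\end{proof}

\begin{lemma}\label{lem:elim}
Let $g_1,g_2,\dots$ be finitely many polynomials of degree at most $d$ in $\ell\ge2$ unknowns, with coefficients rational in $\Sigma$. Suppose that at $\Sigma=\phi_H(\theta)$, for generic $\theta$, they are defined and have a common complex zero. Let $M$ be the matrix of coefficients of the products of the $g_i$ with all monomials of degree at most $\delta=\max(3,d)^\ell$, partitioned as in \eqref{eq:schur}. Then \eqref{eq:schur} holds for generic $\theta$. Conversely, the $g_i$ have a common complex zero at every $\Sigma$ where they are defined, $M_{11}$ is invertible, and \eqref{eq:schur} holds.
\end{lemma}

\begin{proof}
Let $M^\circ$ be $M$ without the column of the constant monomial. If there is a common zero, evaluating the monomials at it expresses that column as a combination of the others, so $\rank M=\rank M^\circ$. If there is none, the effective Nullstellensatz puts the coefficient vector of $1$ in the row space of $M$, so $\rank M>\rank M^\circ$.

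The order $r$ of $M_{11}$ is the generic rank of $M^\circ$. When $M_{11}$ is invertible, \eqref{eq:schur} is equivalent to $\rank M=r$. For generic $\theta$ we have $\rank M=\rank M^\circ=r$, which proves the first assertion. Under the hypotheses of the second, $r\le\rank M^\circ\le\rank M=r$, so a common zero exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constraints}]
If $k=\kappa(H)$, we work with the single piece $F=H$ and put $\Sigma_F=\Sigma$. Otherwise we work with the pieces $F=H_C$ and put $\Sigma_F=\tau_C(\Sigma)$. In both cases $\kappa(F)\le k$ for every piece. Below, `generic' always refers to $\Sigma=\phi_H(\theta)$ for generic $\theta\in\Theta_H$.

For each piece, take $A=A(\Sigma_F,z)$ from Lemma~\ref{lem:linear} and consider the system
\begin{equation}\label{eq:residual}
 a_v^T\Sigma_F\,a_w=0\quad\text{for distinct nonsiblings $v,w$ of $F$},\qquad \det A\ne0 .
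\end{equation}
Generically it is defined and is solved by the true coefficients. For $F=H_C$, this uses Lemma~\ref{lem:decomp}(a) and the fact that the open set in Lemma~\ref{lem:linear} contains a point with all $\omega_{vv}=1$, which is of the form $(\Lambda_C,\Omega_C)$. Conversely, if \eqref{eq:residual} is defined and solvable at $\Sigma$ for every piece, then $\Sigma\in\phi_H(\Theta_H)$, by \eqref{eq:model} and Lemma~\ref{lem:decomp}(b).

For each piece we now find rational constraints that hold generically and imply that \eqref{eq:residual} is solvable. We divide only by quantities that are generically nonzero.

\emph{Case 1: $\kappa(F)=0$.} There are no unknowns. We take the equations in \eqref{eq:residual} as constraints, and count $\det A$ among the divisors.

\emph{Case 2: $F$ is acyclic and $\max_vd_v=1$.} Here $\det A=1$. Give each node without an unknown a dummy one, with true value $0$, and put $x_v=(1,z_v)^T$. Each equation has the form $x_v^TWx_w=0$, for its own $2\times2$ matrix $W$ of rational functions of $\Sigma$.

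If $W$ has generic rank $0$, record its entries as constraints and discard the equation. If it has generic rank $1$, record $\det W$ as a constraint and choose a generically nonzero entry $W_{ij}$. Wherever $\det W=0$ and $W_{ij}\neq0$,
\[
 x_v^TWx_w=(x_v^TW_{\cdot j})(W_{i\cdot}x_w)/W_{ij}.
\]
At the true coefficients, the two factors are rational functions on the irreducible set $\Theta_H$ with product zero. So one of them is identically zero there. Replace the equation by the vanishing of that factor, and count $W_{ij}$ among the divisors. The new equation involves only one node.

The equations of generic rank $2$ form the edges of a graph on $V$. The system now splits over the connected components of this graph. In each component, choose a spanning tree with root $\rho$ and put $\hat x_\rho=(1,z_\rho)^T$. For a tree edge leading away from the root from $v$ to $w$, written as $x_v^TWx_w=0$, put
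\[
 \hat x_w=\begin{bmatrix}0&1\\-1&0\end{bmatrix}W^T\hat x_v .
\]
These vectors are affine in $z_\rho$ and satisfy the tree equations identically. Substitute them for the $x_w$ in the other equations of the component. Add the equation $z_0\prod_w(\hat x_w)_1=1$, where $z_0$ is a new unknown and $w$ ranges over the component.

The old equations are homogeneous in each $x_w$. So any solution of the new system gives a solution of the old one, by scaling each $\hat x_w$ to have first coordinate $1$. Generically, the matrices on the tree are invertible. At the true value of $z_\rho$, each $\hat x_w$ is then a nonzero multiple of the true $x_w$, and the new system is solvable. We apply Lemma~\ref{lem:elim} to it, with $\ell=2$ and $d\le n+1$.

\emph{Case 3: all other pieces.} There are $\kappa=\kappa(F)\ge1$ unknowns, and $\det A$ has degree at most $\kappa$ in them. Replace $\det A\ne0$ by $z_0\det A=1$, and apply Lemma~\ref{lem:elim} with $\ell=d=\kappa+1$.

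\emph{Clearing denominators.} Compute each matrix inverse as an adjugate divided by a determinant. Represent each intermediate quantity by a numerator and a denominator, using the usual rules for fractions without cancellation. Let the $f_i$ be the numerators of the constraints, and let $q$ be the product of the numerators of all divisors. By induction along the computation, these numerators are generically nonzero, and the whole computation is defined wherever $q\ne0$. The $f_i$ vanish generically, hence on all of $\cV(H)$. This proves (a) and the first part of (b). If $k=0$ and $\Sigma\in\PD_n$, the matrix $\Lambda$ that we obtain is real. Then $(I-\Lambda)^T\Sigma(I-\Lambda)$ is positive definite, so $\Sigma\in\cM(H)$.

\emph{Running time.} Each Macaulay matrix has at most $(\delta+d+1)^\ell$ columns, and at most $n^2+1$ times that many rows. This bound is polynomial in $n$ in Case~2, and is $(k+2)^{O(k^2)}$ in Case~3. In Case~3, the coefficients of $\det A$ can be interpolated from $(\kappa+1)^\kappa$ determinants. All other steps use a number of arithmetic operations that is polynomial in $n$ and these matrix sizes.

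Every choice in the construction is settled by testing whether a rational function of the parameters, given by circuits, is zero. In particular, a largest generically invertible submatrix is found by adding one row and one column at a time for as long as the determinant can be kept nonzero. The number of tests and the size of their circuits are at most $(k+2)^{O(k^2)}n^{O(1)}$. We use the randomized test of Section~\ref{sec:facts}, with enough repetitions to make the total error probability small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
If $\cV(G)=\cV(H)$, the three conditions follow from Theorem~\ref{thm:constraints}(a). Conversely, the last two conditions and Theorem~\ref{thm:constraints}(b) give $\phi_G(\theta)\in\cV(H)$ for generic $\theta\in\Theta_G$. So $\cV(G)\subseteq\cV(H)$. These varieties are irreducible and have the same dimension, so they are equal.

For the algorithm, name the graphs so that $k(H)\le k(G)$ and construct the circuit for $H$. The last two conditions are identity tests. The dimensions are generic ranks of Jacobians, which are found by polynomially many identity tests as above.
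\end{proof}

The next lemma provides the loss of labels needed for Theorem~\ref{thm:embed}. For a partition $V=P\cup O$, write $\Sigma/P=\Sigma_{OO}-\Sigma_{OP}\Sigma_{PP}^{-1}\Sigma_{PO}$.

\begin{lemma}\label{lem:hide}
Let $P$ be totally ordered. Suppose that the directed edges of $H$ are exactly $p\to p'$ for $p<p'$ in $P$, and $p\to o$ for $p\in P$ and $o\in O$.
\begin{enumerate}
\item[(a)] If $\Sigma=\phi_H(\Lambda,\Omega)$ with $(\Lambda,\Omega)\in\Theta_H$ and $\Sigma_{PP}$ is invertible, then $\Omega_{PP}$ is invertible and $\Sigma/P=\Omega/P$.
\item[(b)] A matrix $\Sigma\in\PD_n$ lies in $\cM(H)$ iff $\Sigma/P=\Omega/P$ for some $\Omega\in\PD_n$ supported on $B$ and the diagonal.
\end{enumerate}
\end{lemma}

\begin{proof}
In the matrix $A$, the block $A_{PP}$ is an arbitrary unit upper triangular matrix, $A_{PO}$ is arbitrary, $A_{OP}=0$ and $A_{OO}=I$. For $\Omega=A^T\Sigma A$, block multiplication gives
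\begin{equation}\label{eq:blocks}
 \Omega_{PP}=A_{PP}^T\Sigma_{PP}A_{PP},\qquad
 \Omega_{PO}=A_{PP}^T(\Sigma_{PP}A_{PO}+\Sigma_{PO}),\qquad
 \Omega/P=\Sigma/P .
\end{equation}
This proves (a) and necessity in (b).

For sufficiency, write $\Sigma_{PP}=U^TU$ and $\Omega_{PP}=\tilde U^T\tilde U$, with $U$ and $\tilde U$ upper triangular with positive diagonals. Rescaling the coordinates of $\Omega$ in $P$ changes neither its support nor $\Omega/P$. So we may assume that $U$ and $\tilde U$ have the same diagonal. Put $A_{PP}=U^{-1}\tilde U$, and solve the middle equation of \eqref{eq:blocks} for $A_{PO}$. Then $A^T\Sigma A$ and $\Omega$ have the same $PP$ block, $PO$ block and Schur complement, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
The nodes of $G_\Gamma$ form nine copies $P_i,L_i,R_i$ ($i=1,2,3$) of the vertex set $\{1,\dots,t\}$. Let $P$, $L$ and $R$ be the respective unions, and let $O=L\cup R$. The directed edges are those of Lemma~\ref{lem:hide}. The bidirected edges are:
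\begin{itemize}
\item a copy of $\Gamma$ on $P_1$;
\item an edge from each node of $P_1$ to its copy in $P_2$ and to its copy in $P_3$;
\item all edges between $P_i$ and $L_i\cup R_i$, for $i=1,2,3$.
\end{itemize}

\emph{(a) implies (b).} Let the permutation $\pi$ map the edges of $\Gamma$ to edges of $\Gamma'$. Given a noise covariance matrix $\Omega$ for $G_\Gamma$, permute its rows and columns by $\pi$ within each of $P_1,P_2,P_3$. The result is a noise covariance matrix for $G_{\Gamma'}$ with the same Schur complement. Now apply Lemma~\ref{lem:hide}(b).

\emph{(b) implies (c).} Take Zariski closures.

\emph{(c) implies (a).} We recover an unlabelled graph from $\Sigma$. Let $T=-((\Sigma/P)_{LR})^{-1}$, divided into $t\times t$ blocks $T_{ij}$, and define
\[
 K_j=T_{1j}T_{jj}^{-1}T_{j1}\quad(j=2,3),\qquad
 E=K_3K_2^{-1},\qquad Q=T_{11}K_2^{-1}.
\]
Let $\mathcal U$ be the open set of complex symmetric matrices for which all these inverses, including $\Sigma_{PP}^{-1}$, exist and $E$ has $t$ distinct eigenvalues. For $\Sigma\in\mathcal U$, let $\Pi_1,\dots,\Pi_t$ be the spectral projections of $E$. Let $\gamma(\Sigma)$ be the graph that joins $i\ne j$ if $\Pi_iQ\Pi_j\neq0$ or $\Pi_jQ\Pi_i\ne0$. It is defined up to isomorphism, by a rule that does not involve $\Gamma$.

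Suppose that $\Sigma\in\mathcal U$ is the image of complex parameters $(\Lambda,\Omega)$ for $G_\Gamma$ or $G_{\Gamma'}$. Write $\Omega_{ij}$ for the block of $\Omega$ on $P_i\times P_j$. We have $\Omega_{LR}=0$, and the matrices $\Omega_{LP}=\diag(X_1,X_2,X_3)$ and $\Omega_{PR}=\diag(Z_1,Z_2,Z_3)$ are block diagonal. By Lemma~\ref{lem:hide}(a),
\[
 (\Sigma/P)_{LR}=-\Omega_{LP}\Omega_{PP}^{-1}\Omega_{PR}.
\]
So all $X_i$ and $Z_i$ are invertible, and $T_{ij}=Z_i^{-1}\Omega_{ij}X_j^{-1}$. For $j=2,3$, the matrix $\Delta_j=\Omega_{1j}\Omega_{jj}^{-1}\Omega_{j1}$ is diagonal, and $K_j=Z_1^{-1}\Delta_jX_1^{-1}$. Therefore
\[
 E=Z_1^{-1}(\Delta_3\Delta_2^{-1})Z_1,\qquad
 Q=Z_1^{-1}(\Omega_{11}\Delta_2^{-1})Z_1 .
\]
The spectral projections of $E$ are the matrices $Z_1^{-1}e_ie_i^TZ_1$. Hence $\gamma(\Sigma)$ is isomorphic to the graph of the nonzero off-diagonal entries of $\Omega_{11}$.

Now choose parameters for $G_\Gamma$ with $\Lambda=0$, with all $X_i$ and $Z_i$ and the blocks $\Omega_{12},\Omega_{22},\Omega_{33}$ equal to $I$, and with $\Omega_{13}=\diag(1,\dots,t)$. Let $\Omega_{11}$ be the adjacency matrix of $\Gamma$ plus a multiple of $I$ large enough to make $\Omega_{PP}$ positive definite. This gives a point $\Sigma_0\in\cV(G_\Gamma)\cap\mathcal U$ with $\gamma(\Sigma_0)\cong\Gamma$.

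By (c), there are points $\Sigma\in\phi_{G_{\Gamma'}}(\Theta_{G_{\Gamma'}})$ arbitrarily close to $\Sigma_0$. Sufficiently close points lie in $\mathcal U$. The projections belonging to simple eigenvalues vary continuously, so each product $\Pi_iQ\Pi_j$ that is nonzero at $\Sigma_0$ stays nonzero nearby. Thus $\Gamma$ is isomorphic to a subgraph of $\gamma(\Sigma)$, which is isomorphic to a subgraph of $\Gamma'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:np}]
We reduce from 3-colourability. Given a graph on $t$ vertices, add $2t$ isolated vertices to obtain $\Gamma$, and let $\Gamma'$ be the complete tripartite graph $K_{t,t,t}$. The given graph is 3-colourable iff $\Gamma$ is isomorphic to a subgraph of $\Gamma'$.

Let $V_0$ be the common node set of $G_\Gamma$ and $G_{\Gamma'}$. For each $v\in V_0$, add two nodes $v'$ and $v''$. Form $G$ from $G_\Gamma$ by adding the edges $v\leftrightarrow v'$. Form $H$ from $G_{\Gamma'}$ by adding the edges $v\leftrightarrow v''$ and making each $v'$ a sibling of every other node.

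In $G$, the half-treks $p'\leftrightarrow p$, $p\in\pa(v)$, form a system for $v\in V_0$. Their sources have no parents and are not siblings of $v$, so they lie outside $\htr(v)$. Hence $G$ is HTC-identifiable. The half-treks $p''\leftrightarrow p$ show the same for $H$.

Restriction to $V_0\times V_0$ maps $\cM(G)$ onto $\cM(G_\Gamma)$ and $\cM(H)$ onto $\cM(G_{\Gamma'})$. So $\cV(G)\subseteq\cV(H)$ implies $\cV(G_\Gamma)\subseteq\cV(G_{\Gamma'})$, and hence 3-colourability by Theorem~\ref{thm:embed}.

Conversely, suppose that the given graph is 3-colourable, and let $\Sigma\in\cM(G)$. By Theorem~\ref{thm:embed}, its restriction to $V_0$ lies in $\cM(G_{\Gamma'})$. Take a coefficient matrix $\Lambda$ that witnesses this, and extend it by zeros. The matrix $(I-\Lambda)^T\Sigma(I-\Lambda)$ is positive definite and has the support required by $H$ on $V_0\times V_0$. Its rows $v''$ vanish off the diagonal, because $v''$ is isolated in $G$. Its rows $v'$ are not restricted by $H$. So $\cM(G)\subseteq\cM(H)$, and therefore also $\cV(G)\subseteq\cV(H)$.
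\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:circuits}]
The graph $H$ in the previous proof has $81t$ nodes and depends only on $t$. Call it $H_t$. Suppose that polynomial-size circuits as in the statement exist, and supply them as advice. Since $\cM(G)$ consists of positive definite matrices, $\cV(G)\subseteq\cV(H_t)$ holds iff $f\circ\phi_G\equiv0$ for every output $f$ of the circuit. These are identity tests of polynomial size. As $\mathrm{BPP}\subseteq\mathrm{P/poly}$, 3-colourability would lie in $\mathrm{P/poly}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
An undirected graph $\Gamma$ is \emph{3-subspace choosable} if, for every assignment of three-dimensional subspaces of a real Euclidean space to its vertices, one can pick a nonzero vector from each subspace so that adjacent vertices get orthogonal vectors. \citet{CH22} prove that deciding this property is NP-hard.

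For each vertex $u$ of $\Gamma$, give $H$ three nodes $u_0,u_1,u_2$ and the edges $u_1\to u_0\leftarrow u_2$. Join every pair of nodes by a bidirected edge, except the pairs $\{u_0,w_0\}$ for which $uw$ is an edge of $\Gamma$. Write $\Sigma_{uw}$ for the $3\times3$ blocks of a real symmetric matrix $\Sigma$. Call $\Sigma$ \emph{feasible} if there are nonzero $x_u\in\R^3$ with $x_u^T\Sigma_{uw}x_w=0$ for all edges $uw$. By \eqref{eq:model}, a positive definite $\Sigma$ lies in $\cM(H)$ iff this can be achieved with the $u_0$-coordinate of every $x_u$ nonzero.

The feasible matrices form a closed set, since the $x_u$ may be taken on the unit sphere. Every positive definite matrix is the Gram matrix of bases of an assignment of subspaces, and every such Gram matrix is a limit of positive definite matrices. So $\Gamma$ is 3-subspace choosable iff all of $\PD_n$ is feasible.

If $\cM(H)$ has full measure in $\PD_n$, it is dense there, so all of $\PD_n$ is feasible. Conversely, suppose that every $\Sigma\in\PD_n$ is feasible. Let $g$ be an invertible block diagonal matrix with $3\times3$ blocks $g_u$. If the vectors $x_u$ work for $\Sigma$, then the vectors $g_u^{-1}x_u$ work for $g^T\Sigma g$. For almost every $g$, all their coordinates are nonzero, so $g^T\Sigma g\in\cM(H)$. By Fubini's theorem, some fixed $g$ has this property for almost every $\Sigma$. The map $\Sigma\mapsto g^T\Sigma g$ is a linear bijection of $\PD_n$, so $\cM(H)$ has full measure. This proves NP-hardness for acyclic graphs with at most two parents per node.

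It remains to exclude equality constraints. By bipartite matching, we test whether the edges of $\Gamma$ can be assigned to distinct nodes so that each edge $uw$ gets one of $u_1,u_2,w_1,w_2$.

If they can, take $\Lambda=0$, put $\omega_{u_iw_0}=\omega_{w_0u_i}=1$ whenever $uw$ is assigned to $u_i$, and let the other off-diagonal entries of $\Omega$ be zero. The differential of $\phi_H$ at this point is
\[
 (\dot\Lambda,\dot\Omega)\mapsto\dot\Omega+\dot\Lambda^T\Omega+\Omega\dot\Lambda .
\]
If $uw$ is assigned to $u_i$, its entry $(u_0,w_0)$ equals $\dot\lambda_{u_iu_0}$. All entries not belonging to edges of $\Gamma$ can be set through $\dot\Omega$. The differential is thus onto, and $H$ imposes no equality constraints.

If they cannot, Hall's theorem gives a set of $j$ vertices that spans more than $2j$ edges. The marginal model on the corresponding $3j$ nodes has fewer parameters than the dimension of $\PD_{3j}$, so $\cM(H)$ is a null set and the answer is negative. In this case the reduction outputs a fixed negative instance: the four-node graph with a bow from one node to each of the other three. That graph imposes no equality constraints, but its model misses an open subset of $\PD_4$ \citep[Section~3.3]{OM17}.
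\end{proof}

\end{document}
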